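# Exact storage capacity of a quantum perceptron with Gaussian and binary inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastore's Comment on "Storage properties of a quantum perceptron" gives replica symmetric estimates for the capacity of two quadratic constraint satisfaction problems, one with random labels and one without. It argues that these estimates apply to Gaussian and binary inputs alike. Starting from the recently proved positive-temperature formula for the spherical perceptron, I prove that both problems have a sharp satisfiability transition, and I determine its location for both input laws. For Gaussian inputs the replica symmetric value is too large at every threshold $\kappa$. Binary inputs obey a different formula, in which a single weight may carry a finite fraction of the norm. Without labels, their capacity is infinite for $\kappa<1$ and drops to a value between 2 and 2.1 just above $\kappa=1$. The two input laws have the same ground-state energy below one constraint per weight, and for general constraints this range is optimal.

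## I. Introduction

The quantum perceptron of Ref. [1] compares the squared overlap of an input and a weight vector with a threshold $\kappa>0$. The Comment [2] discusses two Gardner volumes for this rule:

$$
V=\int d\mathbf w\prod_{\mu=1}^p\theta(h_\mu^2-\kappa),\qquad
V'=\int d\mathbf w\prod_{\mu=1}^p\theta\big[\sigma_\mu(h_\mu^2-\kappa)-\kappa'\big].\tag{1}
$$

Here $h_\mu=\mathbf x^\mu\cdot\mathbf w$, the measure $d\mathbf w$ is the uniform probability on the unit sphere of $\mathbb R^m$, and $p=\lfloor\alpha m\rfloor$. The input entries are independent, and either standard Gaussian or uniform on $\{\pm1\}$. The labels $\sigma_\mu$ are independent fair signs, and $0\le\kappa'<\kappa$.

I treat both volumes together, setting $\sigma_\mu=+$ and $\kappa'=0$ for $V$. With $K_\pm=\sqrt{\kappa\pm\kappa'}$, the constraints read $d_{\sigma_\mu}(h_\mu)=0$, where

$$
d_+(h)=(K_+-|h|)_+,\qquad d_-(h)=(|h|-K_-)_+
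$$

are the distances to the allowed sets $A_\pm$. I say that the capacity is $\alpha_c$ if the volume is positive for each $\alpha<\alpha_c$ and there is no solution for each $\alpha>\alpha_c$, with probability tending to one as $m\to\infty$ (w.h.p.).

For both input laws, the two capacities given in [2] can be written as

$$
\alpha_{\rm RS}=1/\mathbb E\,d_\sigma(Z)^2,\tag{2}
$$

with $Z$ a standard Gaussian variable. They follow from a replica symmetric (RS) calculation, which for $V$ goes back to [3]. The replica analysis of [4] finds that this symmetry is broken for $V$, and [2] accordingly regards that curve as an approximation.

Predictions with full replica symmetry breaking exist for other nonconvex perceptrons [5]. The corresponding free energy formula has now been proved for Gaussian inputs at positive temperature [6,7]. The closest result for hard constraints is Ref. [8], which proves a sharp transition for half-spaces with margin $-1$, for Gaussian inputs and small Gaussian scale mixtures. It does not concern the constraints (1) or binary inputs.

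Let me state the results. Take a nondecreasing step function $\gamma:[0,1]\to[0,\infty)$ and set $\lambda(q)=1+\int_q^1\gamma$. Let $S$ be a random variable independent of $\sigma$, with $s^2:=1-\mathbb ES^2>0$. Define $f_\sigma$ backwards from $q=1$ by

$$
f_\sigma(1,z)=-\frac{d_\sigma(sz)^2}{2s^2},\qquad
f_\sigma(q,z)=\frac1\gamma\log\mathbb E_Z\,e^{\gamma f_\sigma(q',\,z+\sqrt{q'-q}\,Z)}\tag{3}
$$

whenever $\gamma$ is constant on $(q,q')$. For $\gamma=0$ the step is a plain average. Finally, let

$$
\alpha_*(S)=\inf_\gamma\ \frac{\int_0^1dq/\lambda(q)}{-2\,\mathbb E f_\sigma(0,S/s)}.\tag{4}
$$

The choice $S=0$, $\gamma=0$ gives Eq. (2). I prove the following.

- *For Gaussian inputs, the capacity of either volume exists and equals $\alpha_c^G=\alpha_*(0)$* (section III).

- *For binary inputs, the capacity of $V$ is infinite if $\kappa<1$. For $V$ with $\kappa>1$, and for $V'$ with $(\kappa,\kappa')\ne(1,0)$, it exists, is finite, and equals*
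$$
\alpha_c^B=\sup_{0\le a<1}\alpha_*(a),\tag{5}
$$
*where $a$ is a nonrandom number* (section IV).

- *The two capacities coincide whenever $\alpha_c^G<1$. For $V$ this includes every $\kappa\ge2.1$* (sections V and VI).

- *For both volumes and all $\kappa,\kappa'$, one has $\alpha_c^G<\alpha_{\rm RS}$. For $V$,*
$$
\alpha_c^{-1/2}=\sqrt\kappa-P_*+O(\kappa^{-1/6})\quad(\kappa\to\infty),\qquad
2\le\lim_{\kappa\downarrow1}\alpha_c^B\le2.1.\tag{6}
$$
*The expansion holds for both input laws, and $P_*\approx0.763$ is the ground-state constant of the Sherrington–Kirkpatrick (SK) model* (section VI).

The infinite capacity has a one-line proof. With binary inputs, $\mathbf w=(1,0,\dots,0)$ gives $h_\mu^2=1$ for every pattern, so for $\kappa<1$ a whole neighbourhood of this vector solves the first problem. The universality argument in [2] misses it because it treats every weight as small, which the spherical constraint does not guarantee. At the excluded point $(\kappa,\kappa')=(1,0)$, this vector meets every constraint with equality.

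I do not decide whether the supremum in (5) is attained at $a=0$ when $\alpha_c^G\ge1$. For $V$ this leaves the window $1<\kappa<2.1$, where both formulas are exact but I have not shown whether they agree.

## II. Two representations of the potential

Let $B$ be a standard Brownian motion on $[0,1]$. For a bounded function $\zeta\ge0$, put $\ell(q)=\int_q^1\zeta$ and

$$
\mathcal V_u(\zeta)=\sup_b\ \mathbb E_B\Big[u\Big(B_1+\int_0^1\zeta b\,dq\Big)-\frac12\int_0^1\zeta b^2dq\Big].\tag{7}
$$

The supremum runs over progressively measurable controls of finite expected cost.

The one deep result I need is the following. Let $u_\mu$ be i.i.d. copies of a random function $u$, uniformly bounded and uniformly Lipschitz, and independent of the standard Gaussian vectors $\mathbf g^\mu$. Then

$$
\lim_{m\to\infty}\frac1m\mathbb E\log\int d\mathbf v\,e^{\sum_\mu u_\mu(\mathbf g^\mu\cdot\mathbf v)}
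=\inf_\zeta\Big\{\alpha\,\mathbb E\mathcal V_u(\zeta)+\frac12\int_0^1\Big(\frac1{\ell(q)}-\frac1{1-q}\Big)dq\Big\},\tag{8}
$$

where $\zeta:[0,1]\to[0,1]$ is nondecreasing. For nonrandom $u$ this is the main theorem of [6], whose normalization I use. The extension to random $u$ is due to Fu and Sohn [7]; I take its hypotheses from the account in [9]. The extension is needed only for $V'$ and for the upper bound in (5).

I apply (8) to the potentials

$$
u_{\beta,R}(z)=-\frac{\beta}{2s^2}\min\{d_\sigma(S+sz),R\}^2
$$

with finite $R\ge1$. For step functions, the control problem (7) is solved by the recursion in (3) [6,10]. In particular, $f_\sigma(0,S/s)=\mathcal V_{u_{1,\infty}}(\gamma)$.

For $R=\infty$ there is a second representation, related to the martingale formulations of [8,11]. Let $\mathcal F_q$ be generated by $\sigma$, $S$ and the path of $B$ up to time $q$. Write a square-integrable variable as $Y=Y_0+\int_0^1\eta\,dB$, with $Y_0=\mathbb E[Y|\mathcal F_0]$. For a positive weight $\omega$, define

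$$
\|Y\|_\omega^2=\omega(0)\,\mathbb EY_0^2+\mathbb E\int_0^1\omega\eta^2dq,\qquad
\Delta_\omega=\inf_H\|H-S-sB_1\|_\omega,
$$

where $H$ ranges over square-integrable variables with $H\in A_\sigma$ almost surely. I claim that

$$
-2\,\mathbb E\mathcal V_{u_{\beta,\infty}}(\zeta)=\frac{\Delta_\omega^2}{s^2},\qquad\omega=\frac1{\beta^{-1}+\ell}.\tag{9}
$$

To see this, write the squared distance as a minimum over $H$, and set

$$
N_q=\mathbb E[H|\mathcal F_q]-S-sB_q-s\int_0^q\zeta b.
$$

Since $\omega'=\zeta\omega^2$ and $\omega(1)=\beta$, Itô's formula for $\omega N^2$ gives

$$
\mathbb E\Big[\beta N_1^2+s^2\int_0^1\zeta b^2\Big]=\|H-S-sB_1\|_\omega^2+\mathbb E\int_0^1\zeta\,(sb-\omega N)^2 .
$$

The linear feedback $sb=\omega N$ cancels the last term. Minimizing over $H$ then proves (9).

The quantity $\Delta_\omega^2$ is increasing and homogeneous of degree one in $\omega$. Approximating $\beta\zeta$ by step functions $\gamma$ therefore turns (4) into

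$$
D:=\frac{s}{\sqrt{\alpha_*(S)}}=\sup_\omega\frac{\Delta_\omega}{(\int_0^1\omega)^{1/2}}.\tag{10}
$$

The supremum is over all weights in (9) with $\beta>0$ and $\zeta$ nondecreasing.

This form shows that the capacity is stable under a small change of thresholds. Call *tightened* the problem with thresholds $(1+\epsilon)K_+$ and $(1-\epsilon)K_-$. If $H$ is admissible for the original problem, then $(1+\sigma\epsilon)H$ is admissible for the tightened one. Moreover $\|S+sB_1\|_\omega^2\le\int\omega$, because $\omega$ is nondecreasing. The triangle inequality gives

$$
D_{\rm tight}\le(1+\epsilon)D+\epsilon.\tag{11}
$$

## III. Gaussian inputs

Let $\varphi_\sigma=\min(d_\sigma,1)^2$ and $\mathcal E(\mathbf w)=m^{-1}\sum_\mu\varphi_{\sigma_\mu}(h_\mu)$. Write $e_m^G$ and $e_m^B$ for the mean of $\min_{|\mathbf w|=1}\mathcal E$ under the two input laws. Three elementary facts hold for both laws.

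(i) The $p\times m$ input matrix $X$ satisfies $\mathbb E\|X\|^2=O(m)$. Both $\mathcal E$ and $\sqrt{\mathcal E}$ are Lipschitz, with constant $O(\|X\|/\sqrt m)$.

(ii) Changing one pattern and its label changes $\mathcal E$ by at most $1/m$. Its minimum over any fixed set thus deviates from its mean by more than $\delta$ with probability at most $2e^{-2\delta^2m/\alpha}$.

(iii) A cap of radius $\delta\le1$ has measure at least $(\delta/3)^m$. If $\sqrt\Psi$ is $L$-Lipschitz and $\beta\ge1$, integrating over the cap of radius $\beta^{-1/2}$ around a minimizer gives

$$
\frac1m\log\int d\mathbf w\,e^{-\beta m\Psi}\ge-2\beta\min\Psi-2L^2-\log(3\sqrt\beta).\tag{12}
$$

### A. Ground-state energy

I include a random field, which will be needed for binary inputs. With $S_\mu$ independent copies of $S$, let

$$
e_m(S)=\mathbb E\min_{|\mathbf v|=1}\frac1m\sum_\mu\varphi_{\sigma_\mu}(S_\mu+s\,\mathbf g^\mu\cdot\mathbf v),
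$$

so that $e_m(0)=e_m^G$. I claim that

$$
\lim_m e_m(S)=0\ \text{ if }\alpha<\alpha_*(S),\qquad
\liminf_m e_m(S)>0\ \text{ if }\alpha>\alpha_*(S).\tag{13}
$$

Let $P_{\beta,R}$ denote the limit (8) for the potential $u_{\beta,R}$.

Suppose first that $\alpha<\alpha_*(S)$. Using $u_{\beta,1}\ge u_{\beta,\infty}$ and then (9) and (10),

$$
2P_{\beta,1}\ge\inf_\zeta\int_0^1\Big(\frac1\ell-\frac1{\beta^{-1}+\ell}-\frac1{1-q}\Big)dq\ge-\log(1+\beta).
$$

The last step holds because the integrand decreases with $\ell$, and $\ell\le1-q$. On the other hand, the left side of (8) is at most $-\beta e_m(S)/2s^2$ before the limit is taken. Hence $\limsup e_m(S)\le\log(1+\beta)/\beta$ for every $\beta$, which proves the first statement.

Suppose now that $\alpha>\alpha_*(S)$. There are a step function $\gamma$ and a number $n>1$ such that

$$
2c:=\frac{\alpha\,\Delta_{1/\lambda}^2}{ns^2}-\frac1{n-1}\int_0^1\frac{dq}\lambda>0.
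$$

For $\beta\ge\max\{1,n\max\gamma\}$, take

$$
\ell(q)=\min\{1-q,\ (n\lambda(q)-1)/\beta\}.
$$

This function is concave and vanishes at $q=1$, and $\zeta=-\ell'$ is a step function admissible in (8). Since $\lambda\ge1$, it satisfies

$$
\frac1{\beta^{-1}+\ell}\ge\frac\beta{n\lambda},\qquad
\frac1\ell-\frac1{1-q}\le\frac\beta{(n-1)\lambda}.
$$

By (9), the functional in (8) at this $\zeta$ is at most $-c\beta$ when $R=\infty$. Monotone convergence in the finite recursion then gives a finite $R=R(\beta)$ with $P_{\beta,R}\le-c\beta/2$.

If $\liminf e_m(S)$ were zero, then $\min(d_\sigma,R)^2\le R^2\varphi_\sigma$ and (12) would give $P_{\beta,R}\ge-C-\frac12\log\beta$, with $C$ independent of $\beta$ and $R$. The two bounds are incompatible for large $\beta$. This proves (13).

### B. From zero energy to exact solutions

I now show, for either input law, that *if the mean ground-state energy of a tightened problem tends to zero, then the original volume is positive w.h.p.* In this subsection $d_\sigma$, $\varphi_\sigma$ and $\mathcal E$ refer to the tightened problem.

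The first step removes the truncation of the distance. Let $\langle\cdot\rangle$ be the Gibbs average with weight $e^{-\beta m\mathcal E}$. Positivity of the relative entropy gives $\beta m\langle\mathcal E\rangle\le-\log\int d\mathbf w\,e^{-\beta m\mathcal E}$. By (12),

$$
\limsup_m\mathbb E\langle\mathcal E\rangle\le(C+\log\beta)/\beta.
$$

For large $R$ one has $d_+^2\le R^2\varphi_+$ and $d_-^2\le R^2\varphi_-+h^4/R^2$.

Let $\langle\cdot\rangle_\mu$ be the Gibbs average without pattern $\mu$. If $\sigma_\mu=-$, the factor $e^{-\beta\varphi_-(h_\mu)}$ is nonincreasing in $|h_\mu|$. Chebyshev's association inequality gives $\langle h_\mu^4\rangle\le\langle h_\mu^4\rangle_\mu$, and the latter has mean at most 3. Therefore

$$
\limsup_m\mathbb E\min_{\mathbf w}\frac1m\sum_\mu d_{\sigma_\mu}(h_\mu)^2\le R^2\,\frac{C+\log\beta}\beta+\frac{3\alpha}{R^2}.
$$

Sending $\beta\to\infty$ and then $R\to\infty$ shows that the left side vanishes. Thus w.h.p. there are a unit vector $\mathbf w$ and a vector $\mathbf r\in\mathbb R^p$, with $|\mathbf r|=o(\sqrt m)$, such that the fields $X\mathbf w+\mathbf r$ satisfy the tightened constraints.

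The second step absorbs $\mathbf r$ into the weights by a Kashin-type decomposition [12]. (Ref. [8] also repairs a near solution, after deleting some patterns.) There are constants $C,\eta>0$ such that, w.h.p., $\|X\|\le C\sqrt m$ and $|X^\top\mathbf y|\ge\frac12\sqrt m\,|\mathbf y|$ for all $\mathbf y$ with at most $\eta m$ nonzero entries. The second bound is the restricted isometry property [13].

Split an arbitrary $\mathbf y$ into its $\lfloor\eta m\rfloor$ largest entries $\mathbf y_1$ and the rest $\mathbf y_2$. Then

$$
|\mathbf y_2|\le\frac{\|\mathbf y\|_1}{\sqrt{\lfloor\eta m\rfloor}},\qquad
\sqrt m\,|\mathbf y_1|\le2|X^\top\mathbf y|+2C\sqrt m\,|\mathbf y_2|.
$$

It follows that $\sqrt m\,|\mathbf y|\le C'(|X^\top\mathbf y|+\|\mathbf y\|_1)$ for all $\mathbf y$. Both sides are support functions of convex bodies, and the resulting inclusion says that

$$
\mathbf r=X\mathbf t+\mathbf r',\qquad|\mathbf t|,\ \|\mathbf r'\|_\infty\le C'|\mathbf r|/\sqrt m=o(1).
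$$

Every field of $\mathbf w+\mathbf t$ is within $o(1)$ of its tightened allowed set. After normalization, this vector satisfies all the original constraints strictly, so the volume is positive.

The Gaussian capacity follows. If $\alpha<\alpha_*(0)$, then by (11) the same inequality holds for a slightly tightened problem. Equation (13) and the argument just given yield a positive volume. If $\alpha>\alpha_*(0)$, then (13) and (ii) show that w.h.p. every $\mathbf w$ violates a positive fraction of the constraints.

## IV. Binary inputs

### A. Large weights act as a random field

For a finite vector $\mathbf a$ with $|\mathbf a|\le1$, let $S_{\mathbf a}=\sum_ja_j\xi_j$, where the $\xi_j$ are independent fair signs. The definition of $e_m(S)$ also makes sense for $s=0$. I claim that, for each $\mathbf a$,

$$
e_m^B\le e_m(S_{\mathbf a})+o(1).\tag{14}
$$

Conversely, for each $\epsilon>0$ there is a finite set $\mathcal N$ of such vectors for which, at large $m$,

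$$
e_m^B\ge\min_{\mathbf a\in\mathcal N}e_m(S_{\mathbf a})-\epsilon.\tag{15}
$$

An analogous reduction is known for the Hopfield model [14]. The tool is Lindeberg's method [15].

Fix the labels and arbitrary shifts $S_\mu$. Consider the minimum of $m^{-1}\sum_\mu\varphi_{\sigma_\mu}(S_\mu+\mathbf x^\mu\cdot\mathbf y)$ over a fixed set of vectors with $|\mathbf y|\le1$ and $\|\mathbf y\|_\infty\le\vartheta$. Replace the set by a $\delta$-net, $\varphi_\sigma$ by a mollification at scale $\delta$, and the minimum by a free energy at inverse temperature $\beta$. The mean error is $O(\delta+\beta^{-1}\log(3/\delta))$.

The third derivative of this free energy with respect to $x_j^\mu$ is bounded by

$$
\frac{C_{\beta,\delta}}m\langle|y_j|^3\rangle\le\frac{C_{\beta,\delta}\,e^\beta}m\langle|y_j|^3\rangle_\mu .
$$

The last average does not depend on row $\mu$, and $\sum_j|y_j|^3\le\vartheta$. Replacing binary entries by Gaussian ones, row after row, thus changes the mean by at most $C'_{\beta,\delta}\vartheta$. Choose $\delta$, then $\beta$, then $\vartheta$. The mean minima for the two laws then differ by at most a quantity $\epsilon(\vartheta)$ that vanishes as $\vartheta\to0$, uniformly in $m$, the set and the shifts.

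To prove (14), restrict to $\mathbf w=(\mathbf a,s\mathbf v)$ with $|\mathbf v|=1$ and $\|\mathbf v\|_\infty\le\vartheta$, and make the columns multiplying $\mathbf v$ Gaussian. By rotation invariance, a minimizer in the definition of $e_m(S_{\mathbf a})$ can be taken uniformly distributed on the sphere. Hence bounding its coordinates by $\vartheta$ and deleting finitely many of them costs $o(1)$. Now let $\vartheta\to0$.

To prove (15), set $k=\lceil\vartheta^{-2}\rceil$. Outside the set $J$ of its $k$ largest coordinates, a unit vector has entries of size at most $\vartheta$. Fix a finite $\delta$-net of the pairs $(\mathbf a,s)\in\mathbb R^k\times[0,1]$ with $|\mathbf a|^2+s^2=1$. For each $J$ and each net point, minimize $\mathcal E$ over vectors equal to $\mathbf a$ on $J$ whose remaining part $\mathbf y$ satisfies

$$
|\mathbf y|\le1,\qquad\|\mathbf y\|_\infty\le\vartheta,\qquad\big||\mathbf y|-s\big|\le\delta.
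$$

By (i), the smallest of these $O(m^k)$ minima has mean at most $e_m^B+O(\delta)$. By (ii), all of them are within $\delta$ of their means, except with exponentially small probability. Each mean is at least $e_m(S_{\mathbf a})-\epsilon(\vartheta)-O(\delta)$: make the columns outside $J$ Gaussian, rescale $\mathbf y$ to length $s$, and drop the other restrictions. This proves (15).

### B. A single large weight is optimal

The optimization over all profiles $\mathbf a$ reduces to one variable because *$f_\sigma(q,z)$ is a concave function of $z^2$*.

At $q=1$, the derivatives of $f_+$ and $f_-$ with respect to $x=z^2$ are

$$
\frac12\Big(\frac{K_+}{s\sqrt x}-1\Big)_+,\qquad-\frac12\Big(1-\frac{K_-}{s\sqrt x}\Big)_+ .
$$

Both are nonincreasing. Consider next one step of (3), of length $\tau$ and with $\gamma>0$. Assume concavity at $q'$, so that $G(r)=\exp[\gamma f_\sigma(q',\sqrt r)-r/2\tau]$ is log-concave. Expanding the hyperbolic cosine in the Gaussian convolution of an even function, and using $(2n)!=4^nn!\,\Gamma(n+\frac12)/\sqrt\pi$, gives

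$$
e^{\gamma f_\sigma(q,z)}=\frac{e^{-z^2/2\tau}}{\sqrt{2\tau}}\sum_{n\ge0}\frac{c_n}{n!}\Big(\frac{z^2}{4\tau^2}\Big)^n,\qquad
c_n=\frac{\int_0^\infty r^{n-1/2}G(r)\,dr}{\Gamma(n+\frac12)}.
$$

For an integrable log-concave $G$, the function $t\mapsto\Gamma(t)^{-1}\int_0^\infty r^{t-1}G(r)\,dr$ is log-concave on $t>0$ [16]. Thus $c_{n+1}/c_n$ is nonincreasing. (This moment property is the ultra sub-Gaussianity of [17].)

The logarithmic derivative of $\sum_nc_ny^n/n!$ is the average of $c_{n+1}/c_n$ under weights proportional to $c_ny^n/n!$. These weights increase stochastically with $y$, so the average is nonincreasing. Concavity therefore holds at $q$. The case $\gamma=0$ follows by taking a limit.

Jensen's inequality in (4) now gives, for every $S$ with $\mathbb ES^2<1$,

$$
\alpha_*(S)\le\alpha_*(a),\qquad a=(\mathbb ES^2)^{1/2}.\tag{16}
$$

Equality holds for $S=a\xi_1$, since $f_\sigma$ is even.

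### C. The capacity

For the parameters covered by (5), there is $c_0>0$ such that

$$
\mathbb E\,d_\sigma(Y)^2\ge c_0\tag{17}
$$

for every $Y$ independent of $\sigma$ with $\mathbb EY^2=1$. For $V$, Jensen's inequality gives $c_0=(\sqrt\kappa-1)^2$. For $V'$, pick $K\in[K_-,K_+]$ with $K\ne1$. Then $d_+^2+d_-^2\ge(|h|-K)^2$, which gives $c_0=(K-1)^2/2$. Taking $\gamma=0$ in (4) shows that the supremum in (5) is at most $1/c_0$.

If $\alpha$ is below this supremum, choose $a$ with $\alpha<\alpha_*(a)$. By (11), (13) and (14), a tightened problem has $e_m^B\to0$. The volume is then positive w.h.p. by section III B.

If $\alpha$ is above the supremum, consider all laws of $S$ with $\mathbb ES^2\le1$ and $\mathbb ES^4\le3$. They form a compact set for the quadratic Wasserstein distance, and this set contains every $S_{\mathbf a}$. The function $\underline e(S)=\liminf_me_m(S)$ is continuous on it, because any coupling gives

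$$
|e_m(S)-e_m(S')|\le C\big(\|S-S'\|_2+|s-s'|\big).
$$

It is positive for $s>0$ by (13) and (16). For $s=0$ it equals $\alpha\,\mathbb E\varphi_\sigma(S)$, which is positive by (17). Its minimum is therefore positive. By (15) and (ii), w.h.p. there is no solution. This completes the proof of (5).

## V. Range of Gaussian universality

I now show that *for $\alpha<1$, one has $e_m^B-e_m^G\to0$*. The argument works with any bounded Lipschitz function in place of $\varphi_\sigma$, and it does not use (8). The idea is that, when $p<m$, a binary column cannot be reliably detected after a random rotation. I use the second-moment method [18] on the planted vector model of [19].

Let $X_0$ be a Gaussian $p\times n$ matrix with $n=m-O(1)$. Let $X_1$ be the same matrix with one column made binary. Let $F$ be a continuous function with values in $[0,1]$, invariant under right multiplication by orthogonal matrices. I claim that, for large $m$,

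$$
\mathbb EF(X_1)\le C_\alpha\,[\mathbb EF(X_0)]^{1/2}.\tag{18}
$$

Replace each binary entry $\xi$ by $r\xi+\sqrt{1-r^2}Z$, with $0<r<1$. Call $L$ the density of this variable relative to the standard Gaussian law. After a uniform rotation, the matrix has density

$$
\Lambda=\int d\mathbf v\prod_\mu L(\mathbf g^\mu\cdot\mathbf v)
$$

relative to the law of $X_0$. Mehler's formula gives $\mathbb E\Lambda^2=\iint d\mathbf v\,d\mathbf v'\,M(r^2\,\mathbf v\cdot\mathbf v')^p$, where

$$
M(\rho)=\frac1{\sqrt{1-\rho^2}}\ e^{-\rho^2/(1-\rho^2)}\cosh\frac\rho{1-\rho^2}.
$$

The product of the last two factors is at most one. For $\rho^2\le\frac12$ this follows from $\cosh y\le e^{y^2/2}$. For $\rho^2>\frac12$ the product is

$$
\tfrac12\big(e^{|\rho|/(1+|\rho|)}+e^{-|\rho|/(1-|\rho|)}\big)\le\tfrac12\big(e^{1/2}+e^{-2}\big)<1.
$$

The overlap $\mathbf v\cdot\mathbf v'$ has density proportional to $(1-\rho^2)^{(n-3)/2}$. Hence, uniformly in $r$,

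$$
\mathbb E\Lambda^2\le\frac{\int_{-1}^1(1-\rho^2)^{(n-p-3)/2}d\rho}{\int_{-1}^1(1-\rho^2)^{(n-3)/2}d\rho}\longrightarrow\frac1{\sqrt{1-\alpha}}.
$$

The Cauchy–Schwarz inequality, followed by $r\to1$, proves (18).

Now let $X_j$ have $j$ binary and $m-j$ Gaussian columns, and take $F=\min\{1,|\min\mathcal E-e_m^G|\}$. Condition on the labels and on $j-1$ of the binary columns, apply (18), and average using Jensen's inequality. This gives

$$
\mathbb EF(X_j)\le C_\alpha[\mathbb EF(X_{j-1})]^{1/2}.
$$

By (ii), $\mathbb EF(X_0)\to0$, so $\mathbb EF(X_k)\to0$ for every fixed $k$.

The vectors $(\mathbf a,s\mathbf v)$ are among the competitors in the minimum for $X_k$. As in the proof of (14), the loss of $k$ Gaussian columns costs $o(1)$. Therefore $e_m(S_{\mathbf a})\ge e_m^G-o(1)$ for each $\mathbf a$. Together with (15), and with (14) at $\mathbf a=0$, this proves the statement.

If $\alpha_c^G<1$, the binary problem is thus unsatisfiable w.h.p. for $\alpha_c^G<\alpha<1$, and hence for all larger $\alpha$. Equation (5) gives $\alpha_c^B\ge\alpha_c^G$, so the two capacities are equal.

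The range $\alpha<1$ cannot be extended beyond 1 for general constraints. The constraint $|h|=1$ is always satisfiable with binary inputs. The proof of (13) applies to it unchanged, and $\mathbb Ee^{-\gamma(|Z|-1)^2/2}=O(\gamma^{-1/2})$. A large constant $\gamma$ in (4) then gives $\alpha_*(0)\le1$. The Gaussian ground-state energy is therefore bounded away from zero for every $\alpha>1$.

## VI. Comparison with the replica symmetric capacity

A constant $\gamma$ in (4) gives an explicit bound, of the type found by Stojnic for half-spaces [20]:

$$
\alpha_*(a)\le\frac{\log(1+\gamma)}{-2\,\mathbb E_\sigma\log\mathbb E_Z\,e^{-\gamma d_\sigma(a+sZ)^2/2s^2}}.\tag{19}
$$

At $a=0$ and small $\gamma$, the right side is

$$
\alpha_{\rm RS}\Big[1-\frac\gamma4\Big(2-\frac{\mathbb E_\sigma\operatorname{Var}_Z d_\sigma(Z)^2}{\mathbb E\,d_\sigma(Z)^2}\Big)+O(\gamma^2)\Big].
$$

An even function $g$ has only even Hermite components. It therefore satisfies $\operatorname{Var}g(Z)\le\frac12\mathbb Eg'(Z)^2$, with equality only for polynomials of degree at most two. The function $g=d_\sigma^2$ is even, is not such a polynomial, and has $g'^2=4d_\sigma^2$ almost everywhere. The coefficient of $\gamma$ is thus negative, and *$\alpha_c^G<\alpha_{\rm RS}$ for both volumes and all $\kappa,\kappa'$*.

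The difference can be large. Let $\phi$ and $\Phi$ be the Gaussian density and distribution function, and put $\nu=\sqrt{1+\gamma}$. At $a=0$, the two inner averages in (19) are

$$
\begin{aligned}
I_+&=2\Phi(-K_+)+\tfrac2\nu\,e^{-\gamma K_+^2/2\nu^2}\big[\Phi(K_+/\nu)-\Phi(-\gamma K_+/\nu)\big],\\
I_-&=1-2\Phi(-K_-)+\tfrac2\nu\,e^{-\gamma K_-^2/2\nu^2}\,\Phi(-K_-/\nu).
\end{aligned}
$$

At $\kappa=1$, $\kappa'=0$ and $\gamma=15$, these satisfy $I_+<0.5047$ and $I_-<0.8083$. Hence $\alpha_c^G<2.03$ for $V$, where Eq. (2) gives 3.94. Likewise $\alpha_c^G<3.10$ for $V'$, where Eq. (2) gives 4.95.

For $V$ at $\kappa=2.1$ and $\gamma=3$, one has $I_+<0.49$, so (19) gives $\alpha_c^G<1$. The capacity is nonincreasing in $\kappa$, so section V applies to every $\kappa\ge2.1$.

### A. Large thresholds

For $V$ with Gaussian inputs and $p<m$, a solution exists exactly when $\kappa Q\le1$, where

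$$
Q=\min_{|z_\mu|\ge1}\mathbf z^\top(XX^\top)^{-1}\mathbf z.
$$

Indeed, the quadratic form is the least squared norm of a vector whose fields are $\mathbf z$.

Write $XX^\top=m(I+\epsilon W)$, with $\epsilon=\sqrt{p/m}$ small. W.h.p. $\|W\|\le3$, and then

$$
0\le(I+\epsilon W)^{-1}-(I-\epsilon W)\le C\epsilon^2I.
$$

Split $\mathbf z=\boldsymbol\tau+\mathbf y$, with $\boldsymbol\tau=\operatorname{sign}\mathbf z$. Since $\boldsymbol\tau\cdot\mathbf y\ge0$,

$$
\mathbf z^\top(I-\epsilon W)\mathbf z\ge p-\epsilon\,\boldsymbol\tau^\top W\boldsymbol\tau+(1-3\epsilon)|\mathbf y|^2-6\epsilon\sqrt p\,|\mathbf y|.
$$

The last two terms sum to at least $-C\epsilon^2p$. Taking $\mathbf y=0$ gives a matching upper bound, so

$$
Q=\epsilon^2\big[1-\epsilon U+O(\epsilon^2)\big],\qquad U=\frac1p\max_{\boldsymbol\tau\in\{\pm1\}^p}\boldsymbol\tau^\top W\boldsymbol\tau.
$$

The process $\boldsymbol\tau^\top W\boldsymbol\tau$ is a sum over the $m$ columns $X_{\cdot j}$ of the independent centred terms $\epsilon[(X_{\cdot j}\cdot\boldsymbol\tau)^2/p-1]$. Its covariance is $2(\boldsymbol\tau\cdot\boldsymbol\tau')^2/p$. The Gaussian process with this covariance is twice the SK Hamiltonian, and its mean maximum divided by $p$ tends to $2P_*$ [21].

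Replace the terms one at a time by Gaussian processes with the same covariance, inside the free energy $(\beta p)^{-1}\log\sum_{\boldsymbol\tau}e^{\beta\boldsymbol\tau^\top W\boldsymbol\tau}$. Let $T$ be $\beta$ times one term. The first two Taylor orders in $T$ agree in mean. The remainder is at most

$$
\frac C{\beta p}\langle|T|^3e^{|T|}\rangle\langle e^{|T|}\rangle,
$$

with Gibbs averages independent of $T$. For small $\beta\epsilon$ its mean is $O(\beta^2\epsilon^3/p)$. Summing over the columns and passing from the free energy to the maximum gives a total error $O(\beta^2\epsilon+1/\beta)$.

The choice $\beta=\epsilon^{-1/3}$ yields $\mathbb EU=2P_*+O(\epsilon^{1/3})+o(1)$. The variable $U$ concentrates, because $\sqrt{m(1+\epsilon U)}=\max_{\boldsymbol\tau}|X^\top\boldsymbol\tau|/\sqrt p$ is a 1-Lipschitz function of $X$. Applying these estimates on both sides of the transition gives

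$$
\kappa^{-1}=\alpha_c\big[1-2P_*\sqrt{\alpha_c}+O(\alpha_c^{2/3})\big].
$$

This is the expansion in (6), and by section V it also holds for binary inputs. Equation (2) has $\sqrt{2/\pi}\approx0.798$ in place of $P_*$.

### B. The jump at $\kappa=1$

Consider $V$ with binary inputs and $\kappa>1$.

For the lower bound, take $S=a=\kappa^{-1/2}$ and $H=\max(\sqrt\kappa,\,a+sB_1)$ in (10). Then $H-a-sB_1=sY$, where $Y=(t-B_1)_+$ and $t=\sqrt{\kappa-1}$. The martingale integrand of $Y$ is $\eta_q=-\mathbb P(B_1<t\,|\,\mathcal F_q)$, so

$$
\mathbb E\eta_q^2\le\Phi(t)\le(1+t^2)\Phi(t)+t\phi(t)=\mathbb EY^2.
$$

It follows that

$$
\|Y\|_\omega^2=\omega(0)\,\mathbb EY^2+\int_0^1[\omega-\omega(0)]\,\mathbb E\eta^2\,dq\le\mathbb EY^2\int_0^1\omega\,dq.
$$

Hence $\alpha_c^B\ge1/\mathbb EY^2$. This is Gardner's capacity [22] at margin $\sqrt{\kappa-1}$, and it tends to 2 as $\kappa\downarrow1$.

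For the upper bound, fix $a$ and now put $t=\sqrt{(1-a)/(1+a)}\in(0,1]$. The values of $z$ for which $a+sz$ violates the constraint include the interval $(-1/t,t)$. I distinguish two ranges of $t$.

*For $t\le1/3$, take $\gamma=0$.* The mean squared distance from $Z$ to the complement of an interval $(-t',t)$ is

$$
\mathbb E(t-Z)_+^2-2(t+t')\,\mathbb E\Big(Z-\frac{t'-t}2\Big)_+-\mathbb E(Z-t')_+^2.
$$

The interval $(-1/t,t)$ contains one of $(-5,0)$, $(-4,\frac15)$ and $(-3,\frac14)$. For these the expression equals 0.480, 0.588 and 0.481, to three decimals. All three exceed $1/2.1$.

*For $t\ge1/3$, take $\gamma=15$.* The inner average in (19) is at most $\psi(t)+\psi(1/t)$, where

$$
\psi(t)=\mathbb Ee^{-15(t-Z)_+^2/2}=\Phi(-t)+\tfrac14e^{-15t^2/32}\,\Phi(t/4).
$$

This function is decreasing, and

$$
\psi''(t)=\frac{15}{64}\phi(t)\Big[\frac{15t}4-\Big(1-\frac{15t^2}{16}\Big)\frac{\Phi(t/4)}{\phi(t/4)}\Big].
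$$

The bracket exceeds $1.5-0.85\times1.57>0$ on $[0.4,1.04]$, and is clearly positive beyond. Thus $\psi$ is convex for $t\ge0.4$.

On $[0.8,1]$ bound $1/t$ below by its tangent $2-t$, and on $[0.4,0.8]$ by its tangent $3-9t/4$. By convexity, only the endpoints need checking. On $[\frac13,0.4]$ monotonicity suffices. The required values, to three decimals, are:

| $(t,t')$ | $(1,1)$ | $(0.8,1.2)$ | $(0.4,2.1)$ | $(1/3,2.5)$ |
|---|---|---|---|---|
| $\psi(t)+\psi(t')$ | 0.505 | 0.513 | 0.510 | 0.512 |

Equation (19) then gives $\alpha_*(a)\le\log4/\log(1/0.514)<2.1$.

By (5), $\alpha_c^B\le2.1$ for every $\kappa>1$, which completes the proof of (6). The smooth curve of [2] takes the value 3.94 at $\kappa=1$. For binary inputs, the true capacity falls at that point from infinity to a value between 2 and 2.1.

## References

[1] A. Gratsea, V. Kasper and M. Lewenstein, Phys. Rev. E **110**, 024127 (2024).

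[2] M. Pastore, *Comment on "Storage properties of a quantum perceptron"*, arXiv:2506.18431.

[3] P. Rotondo, M. Pastore and M. Gherardi, Phys. Rev. Lett. **125**, 120601 (2020); M. Pastore, P. Rotondo, V. Erba and M. Gherardi, Phys. Rev. E **102**, 032119 (2020).

[4] M. Pastore, J. Stat. Mech. (2021) 113301.

[5] G. Györgyi and P. Reimann, J. Stat. Phys. **101**, 679 (2000); S. Franz, G. Parisi, M. Sevelev, P. Urbani and F. Zamponi, SciPost Phys. **2**, 019 (2017); B. L. Annesi, E. M. Malatesta and F. Zamponi, SciPost Phys. **18**, 118 (2025).

[6] OpenAI, *The free energy of the spherical random perceptron*, preprint (2026), github.com/openai/math.

[7] Fu and Sohn, *Parisi formula for Ising and spherical perceptrons*, preprint (2026).

[8] OpenAI, *Microscopic jamming in the negative spherical perceptron*, preprint (2026), github.com/openai/math.

[9] H.-B. Chen and J.-C. Mourrat, *On Hamilton–Jacobi equations and perceptron models*, arXiv:2611.20870, Sec. 1.2.

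[10] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015).

[11] J.-C. Mourrat, *Un-inverting the Parisi formula*, arXiv:2308.10715.

[12] Yu. Lyubarskii and R. Vershynin, IEEE Trans. Inf. Theory **56**, 3491 (2010).

[13] R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, Constr. Approx. **28**, 253 (2008).

[14] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.

[15] S. Chatterjee, Ann. Probab. **34**, 2061 (2006); A. Montanari and B. Saeed, *Universality of empirical risk minimization*, COLT (2022).

[16] C. Borell, Math. Ann. **205**, 323 (1973).

[17] P. Nayar and K. Oleszkiewicz, Positivity **16**, 359 (2012).

[18] A. Montanari, D. Reichman and O. Zeitouni, arXiv:1411.6149.

[19] C. Mao and A. S. Wein, arXiv:2105.15081.

[20] M. Stojnic, *Negative spherical perceptron*, arXiv:1306.3980.

[21] F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002); M. Talagrand, Ann. Math. **163**, 221 (2006).

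[22] E. Gardner, J. Phys. A **21**, 257 (1988).
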